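\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\St{\mathfrak{St}}
\def\G{\mathfrak{G}}
\def\GA{\G_{\!A}}
\def\Gmin{\G^{\min}_{\!A}}
\def\g{\mathfrak{g}}
\def\ida{\mathfrak{a}}
\def\idp{\mathfrak{p}}
\def\idm{\mathfrak{m}}
\def\OO{\mathcal{O}}
\def\Gel{\Gamma_{\rm el}}
\def\e{\varepsilon}
\def\tensor{\otimes}
\def\sset{\subseteq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Free groups in the kernel of Tits' presentation]
{Free groups in the kernel of Tits' presentation of Kac--Moody groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tits' presentation gives the right Kac--Moody group over a field. For
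Chevalley groups of rank at least~$3$ and their loop groups, it is off
by at most a central kernel over any commutative ring. We prove that
for every connected simply laced diagram of indefinite type, such as
$E_{10}$, the kernel can contain nonabelian free groups. This happens
over the dual numbers, over a normal local domain of dimension~$2$,
and over orders in every number field of degree at least~$3$. No set
of extra relations of bounded length removes the free groups over all
rings. We also prove that the congruence kernel of the Kac--Moody
group over the integers of any number field other than~$\Q$ contains
a nonabelian free group. The proofs use representations of the
Steinberg groups on lattice vertex algebras, in which elements of the
ground ring act as vertex operators.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

\noindent
There are two ways to build a Kac--Moody group over a commutative
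ring. One can write down generators and relations, following Tits
\cite{Tits}, or one can take points of a geometric object, following
Mathieu \cite{Mathieu}. The first construction is simpler than it
looks. Allcock and Carbone \cite{Allcock-Carbone} reduced Tits'
relations to a short list for $E_{10}$ and the other simply laced
hyperbolic diagrams, and Allcock \cite{Allcock-amalgams} extended
this to a much larger class. In particular, Tits' groups are often
finitely presented. It remains to ask whether these are presentations
of the groups one wants.

In this paper we show that in indefinite type they can be very far
from it, and that no finite list of further relations corrects them.
The same method gives a strongly negative answer to the congruence
subgroup problem for arithmetic Kac--Moody groups.

Throughout, $A$ is a connected simply laced Dynkin diagram of
{\it indefinite type}, meaning that it is neither finite nor affine.
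Examples are the $18$ hyperbolic diagrams of \cite{Allcock-Carbone}
and the $E_n$ with $n\geq10$. Rings are commutative. We write
$\St_A(R)$ for Tits' Steinberg group, with generators $X_\sigma(r)$
for the real roots $\sigma$ and $r\in R$, and $\GA(R)$ for his simply
connected Kac--Moody group, which is a central quotient of it. On the
geometric side, $\Gmin(R)$ is the subgroup generated by the
fundamental copies of $\SL_2(R)$ in the $R$-points of Mathieu's
ind-group scheme \cite[\S8.8]{Marquis}. There is a natural map
$$
\varphi_R:\GA(R)\to\Gmin(R),
$$
which is an isomorphism when $R$ is a field. If $R$ is a domain with
fraction field~$K$, then $\Gmin(R)\sset\GA(K)$, so $\varphi_R$ has
the same kernel as $\GA(R)\to\GA(K)$.

The question of when $\varphi_R$ is injective goes back to Tits; see
\cite{Allcock-affine} and \cite{Marquis-Muhlherr}. Marquis and
M\"uhlherr proved that for our diagrams, among others, $\varphi_R$ is
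an isomorphism for every valuation ring
\cite[Thm.~A]{Marquis-Muhlherr}. Corveleyn \cite{Corveleyn} studied
presentations of the Borel subgroups over local rings. In finite type
the kernel is a quotient of an unstable $K_2$. It is trivial for all
local rings \cite{Stein}, and in rank${}\geq3$ it is central for all
rings \cite{LSV}. The latter result also applies to loop groups, on
replacing $R$ by $R[s,s^{-1}]$. Our first theorem shows that neither
statement has an analogue in indefinite type.

\begin{theorem}[Dual numbers]
\label{thm-dual-numbers}
Let $k$ be any field and $R=k[x]/(x^2)$. There are real roots
$\eta_1,\eta_2,\eta_3$ such that the three subgroups $X_{\eta_j}(kx)$
of $\GA(R)$ generate their free product, while their images in
$\Gmin(R)$ commute. In particular, $\ker\varphi_R$ contains a
nonabelian free group.
\end{theorem}

\begin{remark}
The choice of $\Gmin$ as the model is not important here. For any
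group ind-scheme, the $R$-points that reduce to the identity over $k$
form an abelian group. So do the automorphisms of any $R$-module that
are trivial modulo~$x$.
\end{remark}

\begin{theorem}[Artinian rings]
\label{thm-Artinian}
Let $R$ be a local Artinian ring with residue characteristic
$p\geq0$. If the maximal ideal of $R$ is not $pR$, then
$\ker\varphi_R$ contains a nonabelian free group.
\end{theorem}

Nilpotent elements are not needed. The next result concerns the form
of the injectivity question stated in \cite{Allcock-affine}, and it
involves only Tits' own groups.

\begin{theorem}[Integral domains]
\label{thm-domains}
The kernel of $\GA(R)\to\GA(K)$ contains a nonabelian free group for
each of the following domains $R$, with fraction field~$K$:
\begin{enumerate}
\item
\label{item-cone}
the normal domain $k[s^3,s^2t,st^2,t^3]$, or its local ring at the
origin, for any field~$k$;
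\item
\label{item-curve}
$k[t^3,t^4,t^5]$, for any field $k$ of characteristic${}\neq3$;
\item
\label{item-order}
the order $\Z+p\OO_K$, for any number field $K$ of degree${}\geq3$
and all but finitely many primes~$p$.
\end{enumerate}
\end{theorem}

One might hope that Tits' list merely omits a few relations. The
presentations in \cite{Allcock-Carbone} and \cite{Allcock-amalgams}
consist of finitely many kinds of relations, with parameters in~$R$.
So their relators have bounded length as words in the generators
$X_{\pm\alpha_i}(r)$, where the $\alpha_i$ are the simple roots and
$r\in R$. No presentation with this property can succeed, even up to
an amenable kernel.

\begin{theorem}[Relations of bounded length do not suffice]
\label{thm-bounded}
Let $k$ be any field, $R=k[x,y]/(xy)$ and $n\geq1$. Let $G_n$ be the
quotient of $\GA(R)$ by all words of length${}\leq n$ in the
$X_{\pm\alpha_i}(r)$ that are trivial in $\Gmin(R)$. Then the kernel
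of $G_n\to\Gmin(R)$ contains a nonabelian free group.
\end{theorem}

\begin{corollary}[Finitely presented covers]
\label{cor-covers}
If $k$ is finite and $R=k[x,y]/(xy)$, then the image of $\varphi_R$
is finitely generated, and every homomorphism from a finitely
presented group onto it has a nonabelian free group in its kernel.
\end{corollary}

Bieri and Strebel \cite{Bieri-Strebel} found this kind of behavior in
the finitely generated metabelian groups that are not finitely
presented.

\medskip
Our last result is about arithmetic groups. Let $K$ be a global
field, $S$ a nonempty finite set of places containing the archimedean
ones, and $\OO$ the ring of $S$-integers. Let $\Gamma$ be the image of
$\GA(\OO)$ in $\GA(K)$. A nonzero ideal $\ida$ of $\OO$ determines two
normal subgroups of~$\Gamma$. The {\it congruence subgroup\/}
$\Gamma(\ida)$ is the kernel of the reduction map to
$\Gmin(\OO/\ida)$. It contains the normal closure $\Gel(\ida)$ of the
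$X_\sigma(\ida)$. The {\it congruence kernel\/} is
$$
C=\varprojlim_{\ida\neq0}\ \Gamma(\ida)/\Gel(\ida).
$$
For a Chevalley group of rank${}\geq2$, the $\Gel(\ida)$ are cofinal
among the subgroups of finite index, so $C$ is the usual congruence
kernel. It is finite cyclic, by Bass--Milnor--Serre \cite{BMS} and
Matsumoto \cite{Matsumoto}. For Chevalley groups over rings of higher
dimension, the profinite congruence kernel can be infinite
\cite{Kassabov-Nikolov}, but under mild hypotheses it is still central
\cite{Rapinchuk}. Indefinite Kac--Moody groups behave more like
$\SL_2(\Z)$, however large their rank.

\begin{theorem}[Congruence subgroup problem]
\label{thm-congruence}
Suppose that $K$ is a function field, or that $K$ is a number field
and some prime of $\OO$ is ramified over~$\Q$. Then $C$ contains a
nonabelian free group. This applies to the ring of integers of every
number field other than~$\Q$. The same holds with $\GA(\OO)$ in place
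of~$\Gamma$.
\end{theorem}

\medskip
To prove that Tits' relations do not imply some identity, we need a
representation of $\St_A(R)$ which is not $R$-linear. We start from
the action of the Kac--Moody algebra on a lattice vertex algebra
\cite{Frenkel-Kac}, \cite{Frenkel}, in the integral form due to
Borcherds \cite{Borcherds}. We enlarge the root lattice by one vector
$\theta$ for each generator $x$ of~$R$, and let $X_\sigma(x)$ act
through the vertex operator of $\sigma+\theta$. When the extra vectors
are isotropic and mutually orthogonal, this is the idea behind the
vertex representations of toroidal Lie algebras \cite{MRY}. Positive
inner products among them impose relations such as $x^2=0$ or $xy=0$,
as in the theory of principal subspaces \cite{Feigin-Stoyanovsky},
\cite{Milas-Penn}. What is new here is the observation that Tits'
relations survive, while the root groups of distant roots generate
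free products, in every characteristic.

The method does not reach $\Z/p^n$, and we do not decide whether the
congruence kernel of $\G_{\!E_{10}}(\Z)$ contains a nonabelian free
group. Nor do we address the injectivity of $\varphi_R$ for regular
rings, or diagrams with multiple bonds.

\section{Vertex representations of Steinberg groups}
\label{sec-representations}

\noindent
In this section we choose some roots, review lattice vertex algebras
and Tits' relations, and construct the representations
(lemma~\ref{lem-representation}). Section~\ref{sec-free} finds the
free subgroups. Our convention for group commutators is
$[g,h]=ghg^{-1}h^{-1}$.

We write $\Lambda$ for the root lattice, $W$ for the Weyl group and
$\Phi$ for the set of real roots. Inner products are written
$a\cdot b$, and $a^2=a\cdot a$ is the norm of~$a$. Real roots have
norm~$2$.

Since $A$ is not of finite type, it has an affine subdiagram~$J$. Let
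$\delta$ be the primitive positive null root of~$J$. The root lattice
of $J$ is $\Lambda_J=\bar\Lambda\oplus\Z\delta$, where $\bar\Lambda$
is the root lattice of a connected finite type subdiagram with at
least two nodes. We fix two simple roots $\alpha,\beta\in\bar\Lambda$
with $\alpha\cdot\beta=-1$. The next lemma is the only place where we
use that $A$ is larger than~$J$.

\begin{lemma}
\label{lem-distant}
For every $N\geq1$ there are positive real roots
$\eta_1,\eta_2,\eta_3$ and vectors
$\delta_1,\delta_2,\delta_3\in W\delta$ with the following property.
For $j\neq l$, both $\eta_j\cdot\eta_l-2$ and $\delta_j\cdot\delta_l$
are negative multiples of $N^2$, and $\delta_j-\delta_l\in N\Lambda$.
\end{lemma}

\begin{proof}
Let $T\in W$ be the reflection in $\alpha$ followed by the reflection
in $\delta-\alpha$. By induction on $n$, every $v\in\Lambda$ satisfies
$$
T^nv=v+n(v\cdot\delta)\,\alpha
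-\bigl(n\,v\cdot\alpha+n^2\,v\cdot\delta\bigr)\delta.
$$
Hence $v\cdot T^nv=v^2-n^2(v\cdot\delta)^2$. Since $A$ is connected
and not affine, some simple root $\eta$ outside $J$ has
$\eta\cdot\delta\neq0$. Let $\delta'$ be the image of $\delta$ under
the reflection in~$\eta$. Then
$\delta'\cdot\delta=-(\eta\cdot\delta)^2\neq0$. Take
$\eta_j=T^{jN}\eta$ and $\delta_j=T^{jN}\delta'$. The root $\eta_j$ is
positive because its coefficient of $\eta$ is~$1$.
\end{proof}

By an {\it auxiliary lattice\/} we mean an even lattice $\Theta$,
possibly degenerate, with a basis $\theta_1,\dots,\theta_r$ all of
whose inner products are${}\geq0$. For any ring $k$ it determines the
ring
$$
k_\Theta=k[x_1,\dots,x_r]\big/
\bigl(x_ix_j:\theta_i\cdot\theta_j>0\bigr),
$$
where $i=j$ is allowed. For $\omega=\sum\omega_i\theta_i$ with
$\omega_i\in\N$ we write $x^\omega=\prod x_i^{\omega_i}$. The nonzero
monomials form a $k$-basis of $k_\Theta$. The product of two of them,
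$x^\omega$ and $x^{\omega'}$, is nonzero exactly when
$\omega\cdot\omega'=0$.

Let $P$ be the orthogonal sum $\Lambda\oplus\Theta$. Let
$L=P\oplus\Hom(P,\Z)$, with the norm $(a,\phi)^2=a^2+2\phi(a)$. This
is an even unimodular lattice containing~$P$, and every homomorphism
$P\to\Z$ is the inner product with a vector of~$L$. Choose an ordered
basis $b_1,b_2,\dots$ of $L$ which begins with the simple roots of
$\bar\Lambda$, then $\delta$, then the simple roots outside~$J$, then
the~$\theta_i$. Define a bimultiplicative function
$\e:L\times L\to\{\pm1\}$ by taking $\e(b_i,b_j)$ to be
$(-1)^{b_i\cdot b_j}$, $(-1)^{b_i^2/2}$ or $1$, according as $i<j$,
$i=j$ or $i>j$. Then $\e(a,a)=(-1)^{a^2/2}$ for all~$a$, and
$\e(b_i,b_j)=1$ whenever $b_i\cdot b_j=0$.

Here are the facts we need about the vertex algebra $V_\Q$ of~$L$; see
\cite{Borcherds} and \cite[\S5.4]{Kac}. As a vector space it is the
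tensor product of the symmetric algebra on
$\bigoplus_{n>0}(L\tensor\Q)(-n)$ with the span of symbols $e^\mu$,
$\mu\in L$. The vector $h_1(-n_1)\cdots h_j(-n_j)e^\mu$ has
{\it momentum\/} $\mu$ and {\it weight\/} $\mu^2/2+\sum n_i$. So a
nonzero homogeneous vector satisfies
\begin{equation}
\label{eq-weight-bound}
\hbox{weight}\geq(\hbox{momentum})^2/2,
\end{equation}
with equality only for the multiples of the $e^\mu$. There are
operators $h(n)$, for $h\in L$ and $n\in\Z$, whose only nonzero
brackets are $[h(n),h'(-n)]=n\,h\cdot h'$. The $h(n)$ with $n>0$ kill
$e^\mu$, and $h(0)$ multiplies it by $h\cdot\mu$. Each vector $u$ has
a vertex operator $Y(u,z)$, and
$$
Y(e^a,z)=\exp\Bigl(\sum_{n>0}\frac{a(-n)}{n}z^n\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{a(n)}{n}z^{-n}\Bigr)\,\hat e^a z^{a(0)}.
$$
Here $\hat e^a$ replaces $e^\mu$ by $\e(a,\mu)e^{a+\mu}$. Also,
$Y(h(-1)e^a,z)$ is the normally ordered product of
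$h(z)=\sum h(n)z^{-n-1}$ with $Y(e^a,z)$.

The {\it zero mode\/} $u_0$ is the residue of $Y(u,z)$. If $u$ has
momentum $a$ and weight~$w$, then $u_0$ adds $a$ to momenta and $w-1$
to weights. If $a^2>0$, then \eqref{eq-weight-bound} shows that $u_0$
is locally nilpotent. Zero modes satisfy $[u_0,v_0]=(u_0v)_0$. We
write $D_a$ for the zero mode of $e^a$, and $D_{a,h}$ for that of
$h(-1)e^a$. The formula for $Y(e^a,z)$ gives
\begin{align}
\label{eq-bracket}
[D_a,D_b]&=
\begin{cases}
0&\hbox{if $a\cdot b\geq0$,}\\
\e(a,b)D_{a+b}&\hbox{if $a\cdot b=-1$,}\\
\e(a,b)D_{a+b,a}&\hbox{if $a\cdot b=-2$,}
\end{cases}
\\
\label{eq-bracket-h}
[D_{a,h},D_b]&=(h\cdot b)\,\e(a,b)D_{a+b}
\qquad\hbox{if $a\cdot b=0$.}
\end{align}

The integral form $V\sset V_\Q$ is spanned by the vectors $fe^\mu$,
where $f$ lies in the ring generated by the coefficients of all the
series $\exp\bigl(\sum_{n>0}a(-n)z^n/n\bigr)$ with $a\in L$. It is
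graded by momentum and weight, and its part of momentum $\mu$ and
weight $\mu^2/2$ is $\Z e^\mu$. It is preserved by the $h(n)$ and by
the coefficients of both exponentials in $Y(e^a,z)$. We write $V_k$
for $V\tensor k$.

Suppose $a^2>0$. We call $D_a$ {\it admissible of type~$0$}. If also
$h^2=h\cdot a=0$, we call $D_{a,h}$ {\it admissible of type~$1$}.

\begin{lemma}
\label{lem-divided-powers}
Let $D=D_a$ or $D_{a,h}$ be admissible of type~$d$, with $a^2=2q$, and
let $n\geq1$. Then $D^n/n!$ preserves~$V$. If $\mu\in L$ satisfies
$a\cdot\mu=d-1-q(n-1)$, then
\begin{equation}
\label{eq-extremal}
\frac{D^n}{n!}\,e^\mu
=\pm(h\cdot\mu)^{dn}\,\frac{(qn)!}{n!\,(q!)^n}\;e^{\mu+na},
\end{equation}
where the factor $(h\cdot\mu)^{dn}$ is omitted if $d=0$. If $q$ is a
power of a prime~$p$, then $(qn)!/\bigl(n!\,(q!)^n\bigr)$ is prime
to~$p$.
\end{lemma}

\begin{proof}
In type~$1$ the $h(m)$ commute with each other and with $Y(e^a,z)$. So
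in both types $D$ is the residue of $Y(z):=h(z)^dY(e^a,z)$. Let
$v\in V$ be homogeneous. Moving the annihilation operators to the
right gives
$$
Y(z_1)\cdots Y(z_n)\,v=\Delta^{2q}F,
\qquad
\Delta=\prod_{i<j}(z_i-z_j),
$$
where $F$ is a symmetric series in the $z_i$ with coefficients
in~$V$. The coefficient of $(z_1\cdots z_n)^{-1}$ is $D^nv$. Write the
right side as $\Delta$ times the antisymmetric series
$\Delta^{2q-1}F$. The $n!$ monomials of $\Delta$ contribute equally to
this coefficient, so $D^nv\in n!\,V$.

If $v=e^\mu$, then $F$ is $\pm(z_1\cdots z_n)^{a\cdot\mu-d}$ times a
power series with constant term $(h\cdot\mu)^{dn}e^{\mu+na}$. By the
hypothesis on~$\mu$,
$$
\Delta^{2q}(z_1\cdots z_n)^{a\cdot\mu-d}
=\pm(z_1\cdots z_n)^{-1}\prod_{i\neq j}(1-z_i/z_j)^q.
$$
This is homogeneous of degree $-n$, so only the constant term of the
power series contributes. By Dyson's identity \cite{Good}, the product
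on the right has constant term $(qn)!/(q!)^n$. This proves
\eqref{eq-extremal}. Finally,
$$
\frac{(qn)!}{n!\,(q!)^n}=\prod_{i=1}^n\binom{iq-1}{q-1},
$$
and if $q$ is a power of $p$ then each factor is $1$ modulo~$p$, by
Lucas' theorem.
\end{proof}

So for admissible $D$ and any ring~$k$, the map $c\mapsto\exp(cD)$ is
a homomorphism from the additive group of $k$ to $\GL(V_k)$. Since $V$
is torsion-free, an identity among such exponentials, whose arguments
are integral polynomials in some parameters, holds over every ring
once it holds over $\Q$-algebras. We will always verify identities in
this way.

Now we turn to the groups. The operators $D_{\pm\alpha_i}$ define an
action of the derived Kac--Moody algebra $\g_A$ on $V_\Q$
\cite{Frenkel}, \cite{Borcherds}. The product
$\exp(D_{\alpha_i})\exp(D_{-\alpha_i})\exp(D_{\alpha_i})$ is a vertex
algebra automorphism that preserves $V$ and induces the reflection in
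$\alpha_i$ on~$L$. So each $w\in W$ lifts to a product of such
automorphisms, and conjugation by the lift acts by
\begin{equation}
\label{eq-Weyl}
D_a\mapsto\pm D_{wa},
\qquad
D_{a,h}\mapsto\pm D_{wa,wh}.
\end{equation}
Note that $W$ fixes $\Theta$ pointwise. In particular, for each
$\sigma\in\Phi$, one of Tits' two generators $\pm e_\sigma$ of the
root space acts as $D_\sigma$. We use this one to define $X_\sigma$.
In the loop realization of the affine subalgebra, $e_{\alpha+j\delta}$
and $-e_{-\alpha+j\delta}$ are then the matrices
$\left(\begin{smallmatrix}0&s^j\\0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\s^j&0\end{smallmatrix}\right)$.

Real roots $\sigma,\tau$ form a prenilpotent pair exactly when
$\sigma\neq-\tau$ and $\N\sigma+\N\tau$ contains only finitely many
real roots; see \cite[\S2]{Allcock-Carbone}. For simply laced diagrams
this means $\sigma\cdot\tau\geq-1$. So the defining relations of
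$\St_A(R)$ are that each $X_\sigma$ is additive and that
\begin{equation}
\label{eq-Steinberg}
[X_\sigma(r),X_\tau(r')]=
\begin{cases}
1&\hbox{if $\sigma\cdot\tau\geq0$,}\\
X_{\sigma+\tau}\bigl(\e(\sigma,\tau)rr'\bigr)
&\hbox{if $\sigma\cdot\tau=-1$.}
\end{cases}
\end{equation}
We will use the following standard facts.
\begin{enumerate}
\item[(F1)]
$\St_A(R)$ is generated by the $X_{\pm\alpha_i}(r)$. For an
ideal~$I$, the kernel of $\St_A(R)\to\St_A(R/I)$ is the normal closure
of the $X_\sigma(I)$.
\item[(F2)]
The kernel of $\St_A(R)\to\GA(R)$ is generated by Steinberg symbols,
which are central; see \cite[\S3]{Allcock-affine}. So every subgroup
of $\St_A(R)$ with trivial center embeds in $\GA(R)$.
\item[(F3)]
Suppose $R$ is torsion-free. A word in the $X_\sigma(r)$ with
$\sigma>0$ is trivial in $\Gmin(R)$ if the corresponding product of
the $\exp(re_\sigma)$ is trivial in the pro-unipotent group over
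$R\tensor\Q$ defined by the positive part of $\g_A$; see
\cite[\S\S8.5--8.8]{Marquis}.
\end{enumerate}
Applying (F3) to $\Z[x,y]/(xy)$ and specializing, we find for any ring
$R$ that
\begin{equation}
\label{eq-commute}
[X_\sigma(r),X_\tau(r')]=1\hbox{ in $\Gmin(R)$,\quad
if $\sigma,\tau>0$ and $rr'=0$.}
\end{equation}

\begin{lemma}
\label{lem-representation}
For every auxiliary lattice $\Theta$ and every ring~$k$, there is a
homomorphism $\rho:\St_A(k_\Theta)\to\GL(V_k)$ with
$$
\rho\Bigl(X_\sigma\Bigl(\sum_\omega c_\omega x^\omega\Bigr)\Bigr)
=\prod_\omega\exp(c_\omega D_{\sigma+\omega}).
$$
Here $x^\omega$ runs over the nonzero monomials and $c_\omega\in k$.
\end{lemma}

\begin{proof}
Each $\sigma+\omega$ has norm${}\geq2$, so the exponentials are
defined. We may suppose that $k$ is a $\Q$-algebra. For
$r=\sum c_\omega x^\omega$ put
$D_\sigma(r)=\sum c_\omega D_{\sigma+\omega}$. We have
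$$
(\sigma+\omega)\cdot(\tau+\omega')=\sigma\cdot\tau+\omega\cdot\omega',
\qquad\omega\cdot\omega'\geq0.
$$
If $\sigma\cdot\tau\geq0$, then \eqref{eq-bracket} shows that
$D_\sigma(r)$ and $D_\tau(r')$ commute. In particular the product in
the lemma is $\exp D_\sigma(r)$, and it is additive in~$r$.

Suppose $\sigma\cdot\tau=-1$. If $x^\omega x^{\omega'}=0$, then
$\omega\cdot\omega'\geq1$, so $D_{\sigma+\omega}$ and
$D_{\tau+\omega'}$ commute. Otherwise $\omega\cdot\omega'=0$ and
$\e(\omega,\omega')=1$, so their bracket is
$\e(\sigma,\tau)D_{\sigma+\tau+\omega+\omega'}$. Therefore
$$
[D_\sigma(r),D_\tau(r')]=\e(\sigma,\tau)D_{\sigma+\tau}(rr').
$$
This commutes with $D_\sigma(r)$ and $D_\tau(r')$, by the previous
case. So the exponentials satisfy \eqref{eq-Steinberg}.
\end{proof}

The lifts of Weyl group elements in \eqref{eq-Weyl} lie in the image
of $\St_A(\Z)$ under~$\rho$.

\section{Free subgroups}
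\label{sec-free}

\noindent
All our results come from the following criterion. We will state it,
deduce the theorems of the introduction, and then prove it.

\begin{theorem}
\label{thm-free-product}
Let $p$ be a prime, $k$ a field of characteristic $0$ or~$p$, and
$q\geq1$ a power of~$p$. Let $D_1,D_2,D_3$ be admissible operators of
the same type~$d$, say $D_j=D_{a_j}$ or $D_{a_j,h_j}$. Suppose that
for some $\lambda\in L$:
\begin{enumerate}
\item
\label{item-Gram}
$a_j^2=2q$, and $a_j\cdot a_l=-qm_{jl}$ for $j\neq l$, with integers
$m_{jl}\geq2$;
\item
\label{item-lambda}
$a_j\cdot\lambda=d-1-q(n_j-1)$, with integers $n_j\geq1$;
\item
\label{item-h}
if $d=1$, then $p$ divides every $h_j\cdot a_l$ and no
$h_j\cdot\lambda$.
\end{enumerate}
Then the three maps $c\mapsto\exp(cD_j)$ define an injection of the
free product $k*k*k$ into $\GL(V_k)$.
\end{theorem}

Suppose $g_1,g_2,g_3$ are nontrivial elements of the three factors of
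$k*k*k$. Then $[g_1,g_2]$ and $[g_1,g_3]$ do not commute, and they lie
in the kernel of the map to $k\times k\times k$, which is a free
group. So they freely generate a free group. Any preimages of them
under a homomorphism do the same. In the proofs below, $p$ is the
characteristic of $k$ if this is positive, and $p=2$ otherwise.

\begin{proof}[Proof of theorem~\ref{thm-dual-numbers}, given
theorem~\ref{thm-free-product}]
Put $q=p$ and $\Theta=\Z\theta$ with $\theta^2=2q-2$, so that
$k_\Theta=k[x]/(x^2)$. Take the $\eta_j$ from lemma~\ref{lem-distant}
with $N=2q$, and put $a_j=\eta_j+\theta$. Then $a_j^2=2q$, and for
$j\neq l$ the number $a_j\cdot a_l-2q$ is a negative multiple of
$4q^2$. So \eqref{item-Gram} holds. Choose $\lambda$ orthogonal to
$\Lambda$ with $\lambda\cdot\theta=-1$. Then \eqref{item-lambda} holds
with $d=0$ and $n_j=1$.

Since $X_{\eta_j}(cx)$ acts as $\exp(cD_{a_j})$, the three subgroups
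$X_{\eta_j}(kx)$ generate their free product in $\St_A(R)$. By (F2)
they also do so in $\GA(R)$. They commute in $\Gmin(R)$ by
\eqref{eq-commute}.
\end{proof}

For theorems \ref{thm-Artinian} and~\ref{thm-congruence} we need
elements of the kernel that lift compatibly from $k[x]/(x^2)$ to
larger rings. We will use Dennis--Stein symbols \cite{Dennis-Stein} in
three conjugate affine subgroups.

\begin{lemma}
\label{lem-symbols}
Fix a prime~$p$. To every ring $R$ and nilpotent $t\in R$ one can
attach elements $f_1(t),f_2(t)$ of $\St_A(R)$, compatibly with ring
homomorphisms, which are trivial in $\Gmin(R)$ and have the following
property. If $k$ is a field of characteristic $0$ or~$p$, then
$f_1(x)$ and $f_2(x)$ freely generate a free subgroup of
$\GA\bigl(k[x]/(x^2)\bigr)$.
\end{lemma}

\begin{proof}
For a polynomial $u=\sum u_js^j$ over $R$, put
$$
X_+(u)=\prod_jX_{\alpha+j\delta}(u_j),
\qquad
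X_-(u)=\prod_jX_{-\alpha+j\delta}(-u_j).
$$
Both are additive in~$u$. For $u\in tR[s]$ and $v\in sR[s]$, the
polynomial $1+uv$ is invertible, and we put
$$
Z(u,v)=X_-\Bigl(\frac{-v}{1+uv}\Bigr)X_+(u)\,X_-(v)\,
X_+\Bigl(\frac{-u}{1+uv}\Bigr).
$$
This is a word in positive root elements. The corresponding matrix in
$\SL_2(R[s])$ is diagonal, with entries $(1+uv)^{\pm1}$. So
$$
\kappa(t):=Z(ts,s)\,Z(t,s^2)^{-1}
$$
corresponds to the identity matrix. Over a $\Q$-algebra, the
pro-unipotent group generated by these root elements is the group of
matrices in $\SL_2(R[[s]])$ that are upper unitriangular modulo~$s$.
By (F3), $\kappa(t)$ is trivial in $\Gmin(R)$ for $R=\Z[t]/(t^n)$, and
hence for every $R$ and~$t$.

Now take $\Theta=\Z\theta$ with $\theta^2=2$, and put
$a=2\delta+\theta$. We claim that
\begin{equation}
\label{eq-kappa}
\rho\bigl(\kappa(x)\bigr)=\exp D_{a,\delta}.
\end{equation}
Let $(i,j)$ be $(1,1)$ or $(0,2)$. Since $x^2=0$,
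$$
Z(xs^i,s^j)=X_-(xs^{j+2})\cdot X_-(-s^j)X_+(xs^i)X_-(s^j)
\cdot X_+(-xs^i).
$$
The elements $X_+(xs^i)$, $X_-(s^j)$ and $X_-(xs^{j+2})$ act as the
exponentials of
$$
B=D_{\alpha+i\delta+\theta},\qquad
M=-D_{-\alpha+j\delta},\qquad
M'=-D_{-\alpha+(j+2)\delta+\theta}.
$$
Put $H_i=D_{a,\,\alpha+i\delta+\theta}$. By \eqref{eq-bracket} and
\eqref{eq-bracket-h}, we have $[B,M]=H_i$, $[H_i,M]=-2M'$ and
$[M',M]=0$. So $Z(xs^i,s^j)$ acts as
$$
\exp(M')\exp(B+H_i-M')\exp(-B).
$$
The operators $B$, $M'$, $H_0$ and $H_1$ are zero modes of vectors of
weight~$2$ with momenta in $\Lambda_J+\theta$. A bracket of two of
them is the zero mode of a vector of weight~$3$, whose momentum lies
in $\Lambda_J+2\theta$ and so has norm${}\geq8$. By
\eqref{eq-weight-bound} it vanishes. So $Z(xs^i,s^j)$ acts as
$\exp H_i$, and $\kappa(x)$ acts as $\exp(H_1-H_0)$. This is
\eqref{eq-kappa}.

Take the $\delta_j$ from lemma~\ref{lem-distant} with $N=p$, and put
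$a_j=2\delta_j+\theta$ and $h_j=\delta_j$. By \eqref{eq-Weyl}, we may
conjugate $\kappa(t)$ by three fixed elements of $\St_A(\Z)$ to get
elements $\kappa_j(t)$ such that $\kappa_j(x)$ acts as
$\exp(\pm D_{a_j,h_j})$. Choose $\lambda$ with
$\lambda\cdot\delta_1=1$, and with $\lambda\cdot\theta$ so negative
that all $a_j\cdot\lambda\leq0$. We have $a_j^2=2$, and
$a_j\cdot a_l=2+4\,\delta_j\cdot\delta_l\leq-2$ for $j\neq l$. Modulo
$p$ we have $h_j\cdot a_l\equiv0$ and $h_j\cdot\lambda\equiv1$. So
theorem~\ref{thm-free-product} applies with $q=d=1$. By (F2), the
elements $f_1=[\kappa_1,\kappa_2]$ and $f_2=[\kappa_1,\kappa_3]$ have
the required properties.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-Artinian}]
Let $\idm$ be the maximal ideal and $k$ the residue field. Divide $R$
by $\idm^2$ and by the residue characteristic. The quotient is not a
field, by Nakayama's lemma, and it contains a copy of~$k$, by Cohen's
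theorem. So there is a homomorphism $R\to k[x]/(x^2)$ sending some
$t\in\idm$ to~$x$. The elements $f_1(t),f_2(t)$ of
lemma~\ref{lem-symbols} freely generate a free subgroup of
$\ker\varphi_R$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-congruence}]
Let $\idp$ be a nonzero prime of~$\OO$, ramified over $\Q$ in the
number field case. Let $k$ be its residue field, of
characteristic~$p$. Then $p\in\idp^2$, so
$\OO/\idp^2\cong k[x]/(x^2)$. Choose $\pi\in\idp$ mapping to~$x$. For
each nonzero ideal~$\ida$, let $t_\ida\in\OO/\ida$ be the element
whose component at $\idp$ is $\pi$ and whose components at the other
primes are~$0$. These elements are nilpotent and compatible with
reduction.

By (F1) there are natural maps
$\St_A(\OO/\ida)\to\Gamma/\Gel(\ida)$. By lemma~\ref{lem-symbols},
they send $f_1(t_\ida)$ and $f_2(t_\ida)$ into
$\Gamma(\ida)/\Gel(\ida)$. As $\ida$ varies we obtain two elements
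of~$C$.

By the theorem of Marquis and M\"uhlherr, $\GA(\OO_\idp)$ embeds in
$\GA(K)$, where $\OO_\idp$ is the localization. Its image
contains~$\Gamma$. So there is a homomorphism
$$
\Gamma\to\GA(\OO_\idp)\to\GA\bigl(k[x]/(x^2)\bigr),
$$
and it kills $\Gel(\idp^2)$. The resulting map on $C$ sends our two
elements to $f_1(x)$ and $f_2(x)$. So they freely generate a free
group. For $\GA(\OO)$ the proof is the same, except that the map to
$\GA(k[x]/(x^2))$ exists by functoriality. Finally, every number field
other than $\Q$ has a ramified prime, by Minkowski's theorem.
\end{proof}

For domains we compare two ways of writing the same element as a
commutator. These expressions are the ones Suslin used for
transvections \cite{Suslin}. For linear forms $\ell,\ell'$ in $x,y$ we
write $\ell\wedge\ell'$ for their determinant, so $x\wedge y=1$.

\begin{lemma}
\label{lem-progression}
Let $R$ be a domain with fraction field~$K$, containing the elements
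$u_i=u\xi^i$ for $i=0,\dots,3$, where $u,\xi\in K$. Let $k$ be a
field. Suppose some ring homomorphism $R\to k[x,y]/(x,y)^2$ sends each
$u_i$ to a linear form $\ell_i$, and that
$$
c:=3\,\ell_1\wedge\ell_2-\ell_0\wedge\ell_3\neq0.
$$
Then the kernel of $\GA(R)\to\GA(K)$ contains a nonabelian free group.
\end{lemma}

\begin{proof}
Put $\gamma=\delta-\alpha-\beta$. The real roots $\alpha,\beta,\gamma$
have pairwise inner products~$-1$. For $\sigma\in\{\alpha,\beta\}$ and
$i=0,1,2$, define
$$
U_\sigma(i)=X_\sigma(u_i)\,
X_{\sigma+\gamma}\bigl(\e(\gamma,\sigma)u_{i+1}\bigr)\in\St_A(R).
$$
In $\St_A(K)$ this is the conjugate of $X_\sigma(u_i)$ by
$X_\gamma(\xi)$. So there $[U_\alpha(i),U_\beta(j)]$ is the conjugate
of $X_{\alpha+\beta}\bigl(\e(\alpha,\beta)u^2\xi^{i+j}\bigr)$ by
$X_\gamma(\xi)$, and it depends only on $i+j$. Therefore
$$
g=[U_\alpha(1),U_\beta(1)]\,[U_\alpha(0),U_\beta(2)]^{-1}
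$$
lies in the kernel of $\St_A(R)\to\St_A(K)$.

Put $q=p^2$, and define $\Theta$ by $\theta_1^2=2$,
$\theta_1\cdot\theta_2=1$ and $\theta_2^2=2q-4$. Then
$k_\Theta=k[x,y]/(x,y)^2$, so $\St_A(R)$ acts on~$V_k$. The vector
$\theta=\theta_1+\theta_2$ has norm~$2q$.

We compute the action of~$g$, using the notation $D_\sigma(\ell)$ from
the proof of lemma~\ref{lem-representation}. The roots that occur are
$\alpha$, $\beta$, $\delta-\alpha$ and $\delta-\beta$. If
$\sigma,\tau$ are among these, then
$(\sigma+\theta_i)\cdot(\tau+\theta_j)$ is $-1$ when
$\sigma+\tau=\delta$ and $i\neq j$, and is${}\geq0$ otherwise. We have
$\e(\sigma,\delta-\sigma)=\e(\theta_1,\theta_2)=-1$ and
$\e(\theta_2,\theta_1)=1$. So for linear forms $\ell,\ell'$ the only
nonzero brackets are
$$
[D_\sigma(\ell),D_{\delta-\sigma}(\ell')]
=(\ell\wedge\ell')\,D_{\delta+\theta},
$$
and $D_{\delta+\theta}$ commutes with all the $D_\sigma(\ell)$. Also,
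$\e(\gamma,\alpha)\e(\gamma,\beta)=\e(\gamma,\delta-\gamma)=-1$. It
follows that $[U_\alpha(i),U_\beta(j)]$ acts as the exponential of
$$
\e(\gamma,\beta)\,
(\ell_i\wedge\ell_{j+1}-\ell_{i+1}\wedge\ell_j)\,D_{\delta+\theta}.
$$
So $g$ acts as $\exp(\pm cD_{\delta+\theta})$.

Take the $\delta_j$ from lemma~\ref{lem-distant} with $N=2q$, and put
$a_j=\delta_j+\theta$. By \eqref{eq-Weyl}, $g$ has conjugates $g_j$
that act as $\exp(\pm cD_{a_j})$. We have $a_j^2=2q$, and for
$j\neq l$ the number $a_j\cdot a_l-2q$ is a negative multiple of
$4q^2$. Theorem~\ref{thm-free-product} applies, with $d=0$ and with
$\lambda$ orthogonal to $\Lambda$ and $\lambda\cdot\theta=-1$. So
$[g_1,g_2]$ and $[g_1,g_3]$ freely generate a free group. It dies
over~$K$, and by (F2) it embeds in $\GA(R)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-domains}]
We apply lemma~\ref{lem-progression}. In case~\eqref{item-cone}, take
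$u=s^3$ and $\xi=t/s$, and send $u_0,u_1,u_2,u_3$ to $x,0,0,y$. This
homomorphism extends to the local ring, and $c=-1$. In
case~\eqref{item-curve}, take $u=t^3$ and $\xi=t$, and send
$t^3,t^4,t^5$ to $0,x,y$. Then $c=3$.

In case~\eqref{item-order}, choose $\xi\in\OO_K$ with $K=\Q(\xi)$. For
all but finitely many~$p$, the elements $1,\xi,\xi^2$ are linearly
independent in $\OO_K/p\OO_K$. Choose an additive map
$\psi:\OO_K\to\F_px+\F_py$ sending them to $0,x,y$. Then
$n+pv\mapsto n+\psi(v)$, for $n\in\Z$ and $v\in\OO_K$, is a
well-defined ring homomorphism $R\to\F_p[x,y]/(x,y)^2$. Taking $u=p$
gives $c=3$, which is nonzero if $p\neq3$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-bounded}]
Define $\Theta$ by $\theta_1^2=\theta_2^2=0$ and
$\theta_1\cdot\theta_2=m>0$. Then $k_\Theta=R$ for every~$m$. Let
$\bar G$ be the image of $\rho$ modulo its center. By (F2) it is a
quotient of $\GA(R)$. We will show that for large $m$ it is a quotient
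of $G_n$, and then find a free group in it.

Consider a word of length $n$ that is trivial in $\Gmin(R)$, say
$$
w=\prod_{j=1}^nX_{\sigma_j}(c_j+u_j+v_j),
\qquad c_j\in k,\quad u_j\in xk[x],\quad v_j\in yk[y],
$$
where each $\sigma_j$ is a simple root or its negative. (Shorter words
can be padded with trivial letters.) Let $w_x$, $w_y$ and $w_0$ be the
words obtained by setting $y=0$, $x=0$ and $x=y=0$ respectively. Let
$y_j$ be the product of the first $j-1$ letters of~$w_0$. Then
\begin{equation}
\label{eq-word}
w=\Bigl(\,\prod_{j=1}^n
y_jX_{\sigma_j}(u_j)y_j^{-1}\cdot y_jX_{\sigma_j}(v_j)y_j^{-1}\Bigr)w_0.
\end{equation}

Our first claim is that if $m$ is large enough in terms of~$n$, then
under $\rho$ every factor involving some $u_j$ commutes with every
factor involving some~$v_l$. We may check this over a $\Q$-algebra,
treating all coefficients as parameters. Let $\Sigma_0$ be the set of
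the $\pm\alpha_i$. Let $\Sigma_{j+1}$ be the set of vectors of
norm${}\leq2$ in $\bigcup_i(\Sigma_j+\Z\alpha_i)$. These sets are
finite and do not depend on~$m$. Since $\theta_1^2=\theta_2^2=0$, all
the $D_{\sigma+\omega}$ and all their iterated brackets are zero modes
of vectors of weight~$1$. By \eqref{eq-weight-bound}, a factor of the
first kind acts as the exponential of a linear combination of such
zero modes, with momenta $\mu+i\theta_1$ where $\mu\in\Sigma_n$ and
$i\geq1$. For the second kind the momenta are $\mu'+i'\theta_2$, with
$\mu'\in\Sigma_n$ and $i'\geq1$. The sum of two such momenta has norm
at least $(\mu+\mu')^2+2m$. Choose $m$ so that this exceeds~$2$ for
all $\mu,\mu'\in\Sigma_n$. Then the brackets vanish by
\eqref{eq-weight-bound}, proving the claim. Now \eqref{eq-word} gives
$\rho(w)=\rho(w_xw_0^{-1}w_y)$.

Our second claim is that $\rho(w_x)$ is central in the image
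of~$\rho$. The word $w_x$ is trivial in $\Gmin(k[[x]])$, hence in
$\GA(k[[x]])$ by the theorem of Marquis and M\"uhlherr. By (F2) it is
a product of Steinberg symbols in $\St_A(k[[x]])$. So its image in
$\St_A(R/\idm^e)$ is central for every $e\geq1$, where $\idm=(x,y)$.
By (F1), each commutator $[w_x,g]$ with $g\in\St_A(R)$ lies in the
normal closure of the $X_\sigma(\idm^e)$, for every~$e$. Choose a
homomorphism $L\to\Z$ that kills $\Lambda$ and sends both $\theta_i$
to~$1$. Let $V^{\geq i}_k$ be the span of the vectors whose momenta
have image${}\geq i$. These subspaces are $\rho$-invariant, and
$X_\sigma(\idm^e)$ acts trivially on $V_k^{\geq i}/V_k^{\geq i+e}$.
Since $i$ and $e$ are arbitrary, $\rho([w_x,g])=1$. This proves the
claim. The same argument applies to $w_y$ and~$w_0$. So $w$ is trivial
in $\bar G$, and $\bar G$ is a quotient of~$G_n$.

Finally, take the $\eta_j$ from lemma~\ref{lem-distant} with
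$N^2\geq m+4$, and put
$$
g_1=X_{\eta_1}(x),\qquad g_2=X_{\eta_2}(y),\qquad g_3=X_{\eta_3}(y).
$$
These act as $\exp D_{a_j}$, where $a_1=\eta_1+\theta_1$,
$a_2=\eta_2+\theta_2$ and $a_3=\eta_3+\theta_2$. The $a_j$ have
norm~$2$ and pairwise inner products${}\leq-2$.
Theorem~\ref{thm-free-product} applies with $q=1$ and $d=0$, taking
$\lambda$ orthogonal to $\Lambda$ with
$\lambda\cdot\theta_1=\lambda\cdot\theta_2=-1$. So $[g_1,g_2]$ and
$[g_1,g_3]$ freely generate a free group in the image of~$\rho$. This
group has trivial center, so they also do so in $\bar G$, and hence
in~$G_n$. They are trivial in $\Gmin(R)$ by \eqref{eq-commute}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor-covers}]
Every simple root lies in an $A_2$ root system, and $R$ is a finitely
generated ring. So (F1) and \eqref{eq-Steinberg} show that $\GA(R)$ is
finitely generated. The image $G$ of $\varphi_R$ is the direct limit
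of the surjections $G_1\to G_2\to\cdots$. A surjection $\Pi\to G$ with
$\Pi$ finitely presented therefore lifts to a surjection $\Pi\to G_n$
for large~$n$. Then the kernel of $\Pi\to G$ maps onto the kernel of
$G_n\to G$, and theorem~\ref{thm-bounded} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-free-product}]
We apply a reduced word to $e^\lambda$ and follow its leading term.
Each $D_j$ raises weights by $q+d-1$. Let $\nu\in\N^3$. Applying to
$e^\lambda$ a product of divided powers, of total degree $\nu_j$
in~$D_j$, gives a vector of momentum and weight
$$
\mu(\nu)=\lambda+\sum_j\nu_ja_j
\qquad\hbox{and}\qquad
\lambda^2/2+(q+d-1)\sum_j\nu_j.
$$
By \eqref{item-Gram} and \eqref{item-lambda}, $\mu(\nu)^2/2$ minus
this weight is $qQ(\nu)$, where
$$
Q(\nu)=\sum_j\nu_j(\nu_j-n_j)-\sum_{j<l}m_{jl}\nu_j\nu_l.
$$
By \eqref{eq-weight-bound}, the vector is $0$ if $Q(\nu)>0$, and is a
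multiple of $e^{\mu(\nu)}$ if $Q(\nu)=0$.

Let $g$ be a reduced word in $k*k*k$. Expanding the exponentials and
collecting terms by their degrees, we write
$ge^\lambda=\sum_\nu v_\nu(g)$. We order $\N^3$ coordinatewise. We
claim that there is $\nu^*\in\N^3$ such that
\begin{enumerate}
\item[(a)]
$Q(\nu^*)=0$ and $v_{\nu^*}(g)\neq0$;
\item[(b)]
$v_\nu(g)=0$ unless $\nu\leq\nu^*$;
\item[(c)]
if $g$ is nonempty and its leftmost letter lies in the $i$th factor,
then $\nu^*_i$ is larger than the other two coordinates of~$\nu^*$.
\end{enumerate}
For the empty word take $\nu^*=0$. For the inductive step, suppose
that $g'=\exp(cD_j)\,g$ is reduced and longer than~$g$. Fix the two
coordinates other than the $j$th at their values in~$\nu^*$. Then $Q$
is a monic quadratic polynomial in the $j$th coordinate. One of its
roots is $\nu^*_j$, and the other is
$$
\nu'_j:=n_j+\sum_{l\neq j}m_{jl}\nu^*_l-\nu^*_j.
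$$
This is larger than every coordinate of~$\nu^*$. Indeed, if $g$ is
empty then $\nu'_j=n_j>0$. Otherwise $i\neq j$, and (c) gives
$\nu'_j\geq1+2\nu^*_i-\nu^*_j>\nu^*_i$. Put $\nu'_l=\nu^*_l$ for
$l\neq j$. Then $Q(\nu')=0$, and $\nu'$ satisfies (c) for~$g'$.

Next we check (a). A term $v_\nu(g)$ can contribute to $v_{\nu'}(g')$
only if $\nu$ agrees with $\nu^*$ outside the $j$th coordinate. It
vanishes if $\nu_j>\nu^*_j$, by~(b). It also vanishes if
$\nu_j<\nu^*_j$, because then $Q(\nu)>0$. So
$$
v_{\nu'}(g')=c^n\,\frac{D_j^n}{n!}\,v_{\nu^*}(g),
\qquad n=\nu'_j-\nu^*_j.
$$
Here $v_{\nu^*}(g)$ is a nonzero multiple of $e^\mu$, where
$\mu=\mu(\nu^*)$. By \eqref{item-Gram} and \eqref{item-lambda},
$$
a_j\cdot\mu=d-1-q(n_j-1)+2q\nu^*_j-q\sum_{l\neq j}m_{jl}\nu^*_l
=d-1-q(n-1).
$$
So \eqref{eq-extremal} applies. If $d=1$, then $h_j\cdot\mu$ is prime
to $p$ by \eqref{item-h}. In either type the coefficient in
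\eqref{eq-extremal} is prime to~$p$, and so is nonzero in~$k$. This
proves~(a).

For (b), suppose $v_\nu(g')\neq0$. Then $\nu_l\leq\nu'_l$ for
$l\neq j$, and we must rule out $\nu_j>\nu'_j$. Fix such a value
of~$\nu_j$, and let the other two coordinates range over the real
intervals $[0,\nu'_l]$. On this rectangle
$$
\frac{\partial Q}{\partial\nu_l}\leq2\nu_l-m_{jl}\nu_j
\leq2\nu'_l-2\nu_j<0.
$$
So $Q$ is smallest at the corner where $\nu_l=\nu'_l$ for both
$l\neq j$. It is positive there, because $\nu_j$ exceeds both roots of
our quadratic polynomial. So $Q(\nu)>0$, which contradicts
$v_\nu(g')\neq0$. This completes the induction.

It remains to see that the leading term does not cancel. Suppose that
$\nu\leq\nu^*$ gives the same momentum and weight as~$\nu^*$. Then
$$
0=\sum_j(\nu^*_j-\nu_j)\bigl(q+d-1-a_j\cdot\lambda\bigr)
=q\sum_j(\nu^*_j-\nu_j)n_j,
$$
so $\nu=\nu^*$. Hence $v_{\nu^*}(g)$ is a nonzero homogeneous
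component of $ge^\lambda$. If $g$ is nonempty then $\nu^*\neq0$, so
this component differs from $e^\lambda$ in momentum or weight.
Therefore $ge^\lambda\neq e^\lambda$.
\end{proof}

\begin{remark}
Here is the picture behind the proofs. A generator $x$ of the ring is
replaced by a field $x(z)$. The relation $xy=0$ then says only that
$x(z)y(w)$ vanishes to some finite order at $z=w$. Meanwhile the
vertex operators of two roots $\sigma,\tau$ have a pole of order
$-\sigma\cdot\tau$ there. Tits' relations involve only simple poles,
so they cannot detect the difference. In finite and affine type the
poles have order at most~$2$, but in indefinite type their order is
unbounded.

The case $A=E_{10}$, with $m=1$ in the proof of
theorem~\ref{thm-bounded}, is worth noting. The commutator
$[X_\alpha(x),X_{\delta-\alpha}(y)]$ is trivial in $\Gmin(R)$, and it
acts as $\exp(\pm D_a)$ with $a=\delta+\theta_1+\theta_2$. This vector
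has norm~$2$, and together with the simple roots of $E_{10}$ it forms
the $E_{11}$ diagram. So one of the relators missing from Tits'
presentation of $E_{10}$ acts as the extra simple root element
of~$E_{11}$.
\end{remark}

\end{document}
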